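\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Hh}{\overline{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ll}{\mathcal{L}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}

\begin{document}

\title[Selection by viscosity and discount]{Selection by viscosity and discount in first-order stationary mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first-order stationary mean-field game with an increasing local coupling has a unique density, but it can have many value functions. For quadratic Hamiltonians with a drift, we determine which of them are selected when a viscosity $\nu$ and a discount $\epsilon$ vanish at arbitrary relative rates. The limit depends only on the limit of $\nu\log(1/\epsilon)$, and we characterize it by a balance condition on the support of the density. In particular, the vanishing viscosity limit exists. Our assumptions hold for generic smooth potentials, in all dimensions if the drift is a gradient and for all drifts in dimensions one and two. Finally, we show by examples that the viscosity and discount limits do not commute and that convergence can fail for exceptional potentials.
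\end{abstract}

\maketitle

\section{Introduction}

A stationary mean-field game (MFG) describes the long-run equilibrium of a large population of competing agents by means of a value function and a density \cite{LL}. When the agents move deterministically, they may leave part of the state space empty. The density is still unique, but the value function, which encodes the strategies, is not. Discounting and noise are the two standard ways to restore uniqueness. Here, we determine the value functions that are selected when these regularizations are removed from the following problem.

\begin{problem}\label{P1}
Let $\Tt^d=\Rr^d/\mathbb Z^d$, let $b\in C^\infty(\Tt^d;\Rr^d)$, let $V:\Tt^d\to\Rr$ be Lipschitz, and set
\[
H(x,p)=\tfrac12|p|^2+b(x)\cdot p+V(x).
\]
Let $g\in C([0,\infty))\cap C^3((0,\infty))$ satisfy $g(0)=0$, $g'>0$, and
\begin{equation}\label{g}
g(s)+s^2|g''(s)|+s^3|g'''(s)|\le C_0\,sg'(s)\qquad\text{for } s>0.
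\end{equation}
Given $0\le\epsilon\le1$ and $0<\nu\le1$, find $u,m\in C^2(\Tt^d)$ and $c\in\Rr$ such that
\begin{equation}\label{DP}
\begin{cases}
\epsilon u-\nu\Delta u+H(x,Du)=g(m)+c,\\
\epsilon m-\nu\Delta m-\div(m(Du+b))=\epsilon,\\
m>0,\quad \int m=1,\quad \int u=0.
\end{cases}
\end{equation}
\end{problem}

Unless stated otherwise, integrals are over $\Tt^d$ with respect to Lebesgue measure. Condition \eqref{g} holds for $g(m)=m^\alpha$ with any $\alpha>0$, and it implies that $g$ is unbounded. In this model, agents follow $dX=\mathbf v\,dt+\sqrt{2\nu}\,dW$, pay the running cost $\frac12|\mathbf v+b|^2-V+g(m)$, and are replaced at rate $\epsilon$ by uniformly distributed newcomers. For $\epsilon>0$, their value function is $u-c/\epsilon$. The limit problem is the following one, in the weak form used in \cite{CG,FG}.

\begin{problem}\label{P2}
With $H$ and $g$ as above, find a Lipschitz function $u$, a bounded probability density $\bar m$, and $\Hh\in\Rr$ such that
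\[
\begin{cases}
H(x,Du)\le g(\bar m)+\Hh&\text{a.e., with equality a.e. in }\{\bar m>0\},\\
\div(\bar m(Du+b))=0&\text{in the sense of distributions.}
\end{cases}
\]
\end{problem}

For a single convex Hamilton--Jacobi equation, the vanishing discount limit always exists \cite{DFIZ}; see also \cite{Gomes}. The vanishing viscosity problem, studied in \cite{JKM,Bessi}, is more delicate. Convergence was proved in \cite{AIPS} when the Aubry set consists of finitely many hyperbolic orbits and exactly one of them minimizes a certain second-order quantity. Without the last condition, it can fail \cite{LTY}. The joint limit for mechanical Hamiltonians was analyzed in \cite{MNT}, where the critical scaling is $\epsilon\sim\nu$.

For MFGs with a fixed viscosity, the vanishing discount limit was obtained in \cite{CP}. The selection problem for Problem \ref{P2} was posed by Gomes, Mitake, and Terai \cite{GMT}, for $\nu=0$ and $b=0$. They showed that every limit point minimizes $\int u\bar m$ among the solutions with zero mean. This criterion was extended in \cite{MT}. Terai \cite{Terai} then proved convergence of the whole discounted family under a condition that he verified in dimension one and for a particular Hamiltonian in higher dimensions. Concerning viscosity, weak solutions of time-dependent MFGs are stable as the diffusion vanishes \cite{CGPT}. However, stability does not distinguish among the solutions of Problem \ref{P2}, and we know of no earlier selection principle for its viscous approximation.

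Our starting point is an estimate that is uniform in both parameters.

\begin{theorem}\label{T1}
Problem \ref{P1} has a unique solution, $(u^{\epsilon,\nu},m^{\epsilon,\nu},c^{\epsilon,\nu})$, and
\begin{equation}\label{est}
|c^{\epsilon,\nu}|+\|Du^{\epsilon,\nu}\|_\infty+\nu\|D\log m^{\epsilon,\nu}\|_\infty+\|m^{\epsilon,\nu}\|_\infty\le C,
\end{equation}
where $C$ depends only on $d$, $g$, and bounds for $\|b\|_{C^2}$ and $\|V\|_{W^{1,\infty}}$. Problem \ref{P2} has a solution, and $(\bar m,\Hh)$ is unique. As $(\epsilon,\nu)\to(0,0)$, we have $c^{\epsilon,\nu}\to\Hh$ and $m^{\epsilon,\nu}\to\bar m$ in $L^1$.
\end{theorem}

This theorem is proved in Sections \ref{LU}--\ref{EX}. To describe the limits of $u^{\epsilon,\nu}$, let $K$ be the support of the measure $\bar m\,dx$, and set
\[
\Ss=\{v \text{ Lipschitz}: H(x,Dv)\le g(\bar m)+\Hh\text{ a.e.}\},\qquad
S(x,y)=\sup_{v\in\Ss}\,\big(v(x)-v(y)\big).
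\]
As we recall in Section \ref{LU}, $\Ss$ is the set of all value functions of Problem \ref{P2}. The Ma\~n\'e potential, $S(x,y)$, is the cost of traveling from $x$ to $y$. For $u\in\Ss$ and a nonempty compact set $A$, we write
\[
u^A(x)=\min_{y\in A}\,\big(S(x,y)+u(y)\big).
\]
A \emph{cut} is an ordered pair $(A,B)$ of disjoint nonempty compact sets with union $K$. Its \emph{barrier} is
\[
Q_u(A,B)=\tfrac12\min_A\,(u^B-u)\ge0.
\]

\begin{definition}
Let $\kappa\in[0,\infty]$. A function $u\in\Ss$ is \emph{$\kappa$-balanced} if $u=u^K$ and, for every cut $(A,B)$,
\begin{gather}
\min\{Q_u(A,B),\kappa\}=\min\{Q_u(B,A),\kappa\},\label{B1}\\
Q_u(A,B)>\kappa\quad\Longrightarrow\quad|\{u^A<u^B\}|\le\int_A\bar m.\label{B2}
\end{gather}
\end{definition}

These conditions have the following meaning. Noise carries agents from $A$ to $B$ at a rate of order $e^{-Q_u(A,B)/\nu}$, while the population is renewed at the rate $\epsilon=e^{-\kappa/\nu}$. By \eqref{B1}, a flux that exceeds the renewal rate is matched by the opposite flux. By \eqref{B2}, if escape from $A$ is slower than renewal, then the share of newcomers who head for $A$ is at most the mass of $A$.

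We work under two assumptions.

\begin{hyp}\label{A1}
For each compact set $Z\subset\Tt^d\setminus K$, there is $\varphi\in C^\infty(\Tt^d)$ with $H(x,D\varphi)<\Hh$ on $Z$.
\end{hyp}

\begin{hyp}\label{A2}
For all $v,v'\in\Ss$, the set $(v-v')(K)\subset\Rr$ has empty interior.
\end{hyp}

The first assumption excludes Mather measures supported in the empty region. The second is a Sard property. It holds, for instance, if $K$ is the closure of an open set with finitely many components on which $\bar m>0$. Our main result is the following.

\begin{theorem}\label{T2}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. For each $\kappa\in[0,\infty]$, there is exactly one $\kappa$-balanced function with zero mean, $u_\kappa$. The map $\kappa\mapsto u_\kappa$ is continuous from $[0,\infty]$ to $C(\Tt^d)$, and
\begin{equation}\label{main}
\lim_{(\epsilon,\nu)\to(0,0)}\big\|u^{\epsilon,\nu}-u_{\nu\log(1/\epsilon)}\big\|_\infty=0,
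\end{equation}
where $\log(1/0)=\infty$. In particular, the vanishing viscosity limit exists:
\[
u^{0,\nu}\to u_\infty\quad\text{uniformly as }\nu\to0.
\]
At the other endpoint, $u_0$ is the unique minimizer of $\int v\bar m$ among the $v\in\Ss$ with zero mean.
\end{theorem}

The proof is in Section \ref{SEL}. Thus, the criterion of \cite{GMT} survives the addition of noise as long as the discount is not exponentially small in $1/\nu$. Beyond that scale, a different rule takes over. In contrast with \cite{AIPS,MNT}, no hyperbolicity is required, and no second-order quantity enters the answer. The next theorem, proved in Section \ref{VER}, shows that the assumptions are mild.

\begin{theorem}\label{T3}
Fix $b$ and $g$.
\begin{enumerate}
\item[(a)] Assumption \ref{A1} holds for a residual set of $V\in C^\infty(\Tt^d)$. If $b=0$, it holds whenever $\Hh$ is not a local maximum value of $V$.
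\item[(b)] Assumption \ref{A2} holds for every $V\in C^\infty(\Tt^d)$ if $d\le2$. In any dimension, it holds for smooth $V$ if the current $\bar m(Du+b)$ vanishes, which is always the case when $b$ is a gradient.
\end{enumerate}
Consequently, if $d\le2$ or if $b$ is a gradient, the conclusions of Theorem \ref{T2} hold for generic smooth $V$.
\end{theorem}

We do not know whether Assumption \ref{A2} is generic for arbitrary drifts when $d\ge3$. In Section \ref{EXA}, we compute $u_\kappa$ in an example where $u_0\ne u_\infty$. We also construct a $C^{1,1}$ potential for which $u^{0,\nu}$ does not converge, so Assumption \ref{A1} cannot be dropped.

Several of our tools come from earlier work. The pair of Hopf--Cole variables and its monotone structure appear in \cite{Gueant}, and we apply to this pair the two-point method of Ishii and Lions \cite{IL}. The flux computation is modeled on Freidlin--Wentzell theory \cite{FW} and on the committor functions of \cite{EV}. For $\kappa=\infty$, condition \eqref{B1} is a continuum version of the max-balancing of finite weighted graphs, for which existence and uniqueness are due to Schneider and Schneider \cite{SS}. Theorem \ref{T3}(b) parallels the results of \cite{FFR} on the Mather quotient, which we cannot apply because $g(\bar m)$ is not smooth.

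\section{Lack of uniqueness}\label{LU}

Here, we collect the facts about Problem \ref{P2} that we need.

\subsection{The Lasry--Lions argument}
Let $(u,\bar m,\Hh)$ solve Problem \ref{P2} and let $v$ be Lipschitz. Testing the transport equation with $v-u$ gives
\begin{equation}\label{LLid}
\int\bar m\,H(x,Dv)=\Hh+\int\bar m\,g(\bar m)+\frac12\int\bar m|Dv-Du|^2.
\end{equation}
If $(u',\bar m',\Hh')$ is a solution for the potential $V'$, the choice $v=u'$ yields
\begin{equation}\label{Hst}
\Hh-\Hh'\le\int\bar m\,\big(g(\bar m')-g(\bar m)+V-V'\big).
\end{equation}
Adding the symmetric inequality, we get
\begin{equation}\label{mst}
\int(\bar m-\bar m')(g(\bar m)-g(\bar m'))\le2\|V-V'\|_\infty.
\end{equation}
In particular, $\bar m$ and $\Hh$ are unique.

\subsection{The set of value functions}
If $v\in\Ss$, then \eqref{LLid} shows that
\begin{equation}\label{grad}
Dv=Du\quad\text{a.e. in }\{\bar m>0\}.
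\end{equation}
Hence, $(v,\bar m,\Hh)$ solves Problem \ref{P2}.

The set $\Ss$ is convex, equi-Lipschitz, closed under uniform limits, and stable under maxima and minima of two elements. By separability, it contains the supremum and the infimum of each of its subfamilies whenever these are finite. Therefore, $S$ is Lipschitz and $S(\cdot,y)\in\Ss$. Moreover, for $u\in\Ss$,
\begin{equation}\label{largest}
u^A\text{ is the largest element of $\Ss$ that coincides with $u$ on }A.
\end{equation}

\section{Uniform estimates}\label{EST}

In this section, $(u,m,c)$ solves Problem \ref{P1}. Constants, including those in $O(\cdot)$, depend only on the quantities listed in Theorem \ref{T1}. Let $\Ll=-\nu\Delta+(Du+b)\cdot D$. The second equation in \eqref{DP} means that
\begin{equation}\label{adj}
\int m\,\Ll\varphi=\epsilon\int(1-m)\varphi\qquad\text{for all }\varphi\in C^2(\Tt^d).
\end{equation}

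\begin{lemma}\label{Lc}
We have $|c|\le C$ and
\begin{equation}\label{energy}
c+\int m\Big(g(m)+\frac12|Du|^2-V\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{energy}, integrate the first equation against $m$ and use \eqref{adj} with $\varphi=u$. Integrating the same equation against $1$ gives $c=\int H(x,Du)-\int g(m)$. Thus,
\[
\int(m-1)(g(m)-g(1))+\frac12\int m|Du|^2+\int H(x,Du)=\int mV\le C.
\]
This bounds $\int|Du|^2$ and $\int g(m)$, and hence $c$.
\end{proof}

Next, we introduce
\[
w=u+2\nu\log m .
\]
Multiplying the second equation in \eqref{DP} by $2\nu/m$ and using the first, we find
\[
\epsilon u+\nu\Delta w+H(x,Dw)=g(m)+c-\frac{2\nu\epsilon}{m}+2\nu(\epsilon-\div b).
\]
Set $P=V+\epsilon u-c$ and
\[
(u_1,\sigma_1,G_1(s))=(u,1,g(s)),\qquad(u_2,\sigma_2,G_2(s))=(w,-1,g(s)-2\nu\epsilon/s).
\]
Then, for $i=1,2$,
\begin{equation}\label{sys}
-\sigma_i\nu\Delta u_i+\tfrac12|Du_i|^2+b\cdot Du_i+P=G_i(m)+O(\nu).
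\end{equation}
By \eqref{g}, we have $G_i'>0$ and $s|G_i''(s)|\le CG_i'(s)$.

The two-point method gains only a term proportional to $\nu$, which cannot absorb the variation of $H$ in $x$. We cancel this variation against the coupling by adding a corrector to the test function for $w$.

\begin{proposition}\label{Lip}
Estimate \eqref{est} holds.
\end{proposition}

\begin{proof}
Let $L=\max_i\|Du_i\|_\infty$. To bound $L$, we may assume that it exceeds any given constant.

\emph{Step 1: the corrector.} Let $\delta=\nu/L$, and let $\tilde P$ be the mollification of $P$ at scale $\delta$. Since $\|P\|_{W^{1,\infty}}\le CL$,
\[
|P-\tilde P|\le C\nu,\qquad|\tilde P|+|D\tilde P|\le CL,\qquad|D^2\tilde P|\le CL/\delta .
\]
Let $\omega(r)=\frac12(1-e^{-r})$ and $r_0=2\sqrt d$. For $\xi\in\Rr^d$ and $\omega'(r_0)\le|p|\le\frac12$, define
\[
a(\xi,p)=\tfrac12L^2|p|^2+L\,b(\xi)\cdot p+\tilde P(\xi),\qquad\Phi(\xi,p)=\log g^{-1}(a(\xi,p)).
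\]
For large $L$, the function $a$ is comparable to $L^2$. By \eqref{g}, the $k$th derivative of $t\mapsto\log g^{-1}(t)$ is bounded by $Ct^{-k}$ for $k=1,2,3$. Consequently,
\begin{equation}\label{Phi}
|D_\xi D_p^k\Phi|\le\frac CL\quad(k=0,1,2),\qquad|D^2_\xi\Phi|\le\frac C{L\delta}.
\end{equation}
Fix a smooth function $0\le\zeta\le1$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For $x,y\in\Rr^d$ with $r=|x-y|\le r_0$, set
\[
p=\omega'(r)\frac{x-y}r,\qquad\theta(x,y)=\zeta(r/\delta)\,\big(\Phi(x,p)-\Phi(y,p)\big),
\]
with $\theta=0$ for $r=0$. The derivatives of $p$ of order $k$ are $O(r^{-k})$. By \eqref{Phi}, the difference $\Phi(x,\cdot)-\Phi(y,\cdot)$ and its first two derivatives are $O(r/L)$. Because $\theta=0$ for $r\le\delta$, it follows that
\begin{equation}\label{theta}
|\theta|\le\frac{Cr}L,\qquad|D\theta|\le\frac CL,\qquad|D^2\theta|\le\frac C{L\delta}=\frac C\nu .
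\end{equation}

\emph{Step 2: the maximum point.} Consider
\[
\Psi_1=u(x)-u(y)-L\omega(r),\qquad\Psi_2=w(x)-w(y)-L\omega(r)-2\nu\theta(x,y).
\]
By periodicity, we can choose $(i,x,y)$ maximizing $\Psi_i(x,y)$ over $i\in\{1,2\}$ and $r\le r_0$. The maximum is positive, by the definition of $L$ and because $\omega'(0)=\frac12$. Hence, $r>0$. Also, $r<r_0$. Otherwise, replacing $y$ by an integer translate within distance $\sqrt d$ of $x$ would increase $\Psi_i$ by at least $L/C-C/L>0$.

Since $\Psi_2-\Psi_1=2\nu\big(\log(m(x)/m(y))-\theta\big)$, maximality in $i$ gives
\begin{equation}\label{order}
\sigma_i\big(m(x)-e^\theta m(y)\big)\le0.
\end{equation}

\emph{Step 3: use of the equations.} Let $\mu=g^{-1}(a(y,p))$. If $r\ge2\delta$, then $g(e^\theta\mu)=a(x,p)$. If $r<2\delta$, then $g(e^\theta\mu)$ lies between $a(x,p)$ and $a(y,p)$, which differ by $O(L\delta)=O(\nu)$. For large $L$, both $\mu$ and $e^\theta\mu$ are at least $1$, and $G_i=g+O(\nu)$ on $[1,\infty)$. Moreover, by \eqref{theta}, both $Du_i(x)$ and $Du_i(y)$ equal $Lp+O(\nu/L)$. Therefore, \eqref{sys} becomes
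\begin{align*}
-\nu\Delta u_i(x)&=\sigma_i\big(G_i(m(x))-G_i(e^\theta\mu)\big)+O(\nu),\\
-\nu\Delta u_i(y)&=\sigma_i\big(G_i(m(y))-G_i(\mu)\big)+O(\nu).
\end{align*}
By Cauchy's mean value theorem,
\[
G_i(e^\theta m(y))-G_i(e^\theta\mu)=\lambda\big(G_i(m(y))-G_i(\mu)\big),\qquad\lambda=\frac{e^\theta G_i'(e^\theta s)}{G_i'(s)},
\]
for some $s>0$. The bound on $G_i''$ gives $|\log\lambda|\le C|\theta|\le Cr/L$. Using \eqref{order} and the monotonicity of $G_i$, we conclude that
\begin{equation}\label{lower}
\Delta u_i(x)-\lambda\Delta u_i(y)\ge-C.
\end{equation}

\emph{Step 4: the second-order condition.} Let $e_1=(x-y)/r,e_2,\dots,e_d$ be an orthonormal basis. We evaluate $D^2\Psi_i\le0$ on the vectors $(e_1,-\sqrt\lambda e_1)$ and $(e_k,\sqrt\lambda e_k)$, $k\ge2$, and add the results. By \eqref{theta},
\[
\Delta u_i(x)-\lambda\Delta u_i(y)\le L\omega''(r)(1+\sqrt\lambda)^2+(d-1)L\frac{\omega'(r)}r(1-\sqrt\lambda)^2+C\le-\frac{e^{-r_0}}2L+C.
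\]
Together with \eqref{lower}, this proves that $L\le C$.

Finally, at a maximum point of $m$, we have $m\ge1$ and $\Delta(w-u)\le0$. Adding the two equations \eqref{sys} at that point gives $g(\max m)\le C$.
\end{proof}

\section{Existence and stability of solutions}\label{EX}

First, we solve Problem \ref{P1} by the continuation method. Then, we pass to the limit.

\begin{proposition}\label{exist}
Problem \ref{P1} has a unique solution.
\end{proposition}

\begin{proof}
Replace $(b,V)$ by $(tb,tV)$, and consider the set of $t\in[0,1]$ for which a solution exists. This set contains $0$, with the solution $(0,1,-g(1))$. For fixed $\nu$, estimate \eqref{est} and elliptic regularity bound $u$ and $\log m$ in $C^{2,\alpha}$, $0<\alpha<1$. Hence, the set is closed.

To see that it is open, consider the linearization
\[
(v,\mu,\gamma)\mapsto\big(\epsilon v+\Ll v-g'(m)\mu-\gamma,\ \ \epsilon\mu+\Ll^*\mu-\div(mDv)\big)
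\]
from $C^{2,\alpha}_0\times C^{2,\alpha}_0\times\Rr$ to $C^{\alpha}\times C^\alpha_0$, where the subscript indicates zero mean. It is a compact perturbation of the isomorphism $(v,\mu,\gamma)\mapsto(-\nu\Delta v-\gamma,-\nu\Delta\mu-\div(mDv))$. For an element of its kernel, testing the two components with $\mu$ and $v$ and subtracting gives $\int (g'(m)\mu^2+m|Dv|^2)=0$. Thus, the linearization is invertible, and the implicit function theorem applies.

For two solutions, the same testing applied to their difference gives
\[
\int(m-m')(g(m)-g(m'))+\frac12\int(m+m')|Du-Du'|^2=0,
\]
which proves uniqueness.
\end{proof}

\begin{proposition}\label{stab}
Let $(u_n,m_n,c_n)$ solve Problem \ref{P1} with $(\epsilon_n,\nu_n)\to(0,0)$, and let $w_n=u_n+2\nu_n\log m_n$. Along a subsequence, $u_n\to u$ and $w_n\to w$ uniformly, $m_n\to\bar m$ in $L^1$, and $c_n\to\Hh$, where $(u,\bar m,\Hh)$ solves Problem \ref{P2}. Moreover, $w=u$ on $K$, and $H(x,Du)\ge\Hh$ in $\Tt^d$ in the viscosity sense.
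\end{proposition}

\begin{proof}
Let $j_n=m_n(Du_n+b)$. By \eqref{est}, we may assume that $u_n$, $w_n$, and $c_n$ converge as stated and that $(m_n,g(m_n),j_n)\rightharpoonup(\bar m,f,j)$ weakly-$*$ in $L^\infty$. Then, $\div j=0$ and, by convexity, $H(x,Du)\le f+\Hh$ a.e. We rewrite \eqref{energy} as
\[
c_n+\int m_ng(m_n)+\frac12\int m_n|Du_n-Du|^2=\int m_nH(x,Du)-\int j_n\cdot Du .
\]
Since $\int j\cdot Du=0$, it follows that
\[
\int(m_n-\bar m)(g(m_n)-g(\bar m))+\frac12\int m_n|Du_n-Du|^2\to\int\bar m\,\big(H(x,Du)-f-\Hh\big)\le0.
\]
Both terms on the left are nonnegative, so the limit is zero. Because $g$ is strictly increasing and $m_n$ is bounded, $m_n\to\bar m$ in $L^1$. Hence, $f=g(\bar m)$, $j=\bar m(Du+b)$, and the Hamilton--Jacobi equation holds a.e. in $\{\bar m>0\}$.

The upper bound for $m_n=e^{(w_n-u_n)/(2\nu_n)}$ gives $w\le u$. On the open set $\{w<u\}$, we have $m_n\to0$. Thus, $w=u$ on $K$. The last assertion follows from $g\ge0$ and the stability of viscosity supersolutions.
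\end{proof}

Propositions \ref{Lip}, \ref{exist}, and \ref{stab}, together with the uniqueness of $(\bar m,\Hh)$, prove Theorem \ref{T1}.

\section{Convergence and selection}\label{SEL}

Now, we prove Theorem \ref{T2}. First, we establish a comparison lemma. Next, we compute the flux across a cut and deduce that every limit is balanced. Finally, we show that balanced functions are unique. Throughout this section, Assumptions \ref{A1} and \ref{A2} hold, $\Lambda=1+\|g(\bar m)\|_\infty$, and $E_\rho$ denotes the closed $\rho$-neighborhood of a set $E$.

\subsection{Comparison}

\begin{lemma}\label{comp}
Let $E$ be nonempty and compact, let $\rho>0$, and let $\xi\ge0$ be a continuous function with $\xi\ge2\Lambda$ on $K_\rho\setminus E$. Suppose that $z\in C(\Tt^d)$ satisfies $H(x,Dz)\ge\Hh+\xi$ in $\Tt^d\setminus E$ in the viscosity sense. Then, $z-v\ge\min_E(z-v)$ for every $v\in\Ss$.
\end{lemma}

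\begin{proof}
Take $\varphi$ from Assumption \ref{A1} for $Z=\{\dist(\cdot,K)\ge\rho/2\}$, and let $v_t=(1-t)v+t\varphi$. By convexity, there is $\eta>0$ such that $H(x,Dv_t)\le\Hh-t\eta$ a.e. in $Z$. For small $t>0$, we also have $H(x,Dv_t)\le\Hh+\Lambda$ a.e. in $\Tt^d$. By Jensen's inequality, every sufficiently fine mollification $\tilde v$ of $v_t$ satisfies $H(x,D\tilde v)<\Hh$ outside $K_\rho$ and $H(x,D\tilde v)<\Hh+2\Lambda$ everywhere. Thus, $z-\tilde v$ has no minimum point outside $E$. We conclude by letting $\tilde v\to v_t$ and then $t\to0$.
\end{proof}

\subsection{The flux across a cut}

Fix a convergent sequence as in Proposition \ref{stab} such that $\nu_n\log(1/\epsilon_n)\to\kappa\in[0,\infty]$. Let $(A,B)$ be a cut, let $0<4\rho<\dist(A,B)$, and define
\[
\chi_A=\Lambda\min\big\{1,(2-\dist(\cdot,A)/\rho)^+\big\},
\]
and $\chi_B$ likewise. With $\Ll_n=-\nu_n\Delta+(Du_n+b)\cdot D$, let $q_A$ and $q_B$ solve
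\begin{equation}\label{q}
\nu_n\Ll_nq_A+(\chi_A+\chi_B)q_A=\chi_A,\qquad\nu_n\Ll_nq_B+(\chi_A+\chi_B)q_B=\chi_B .
\end{equation}
By the Fredholm alternative and the strong maximum principle, these equations have unique classical solutions, which are positive and satisfy $q_A+q_B=1$. If an agent is stopped at rate $(\chi_A+\chi_B)/\nu_n$, then $q_B$ is the probability of stopping near $B$. We define the fluxes
\[
F_n(A,B)=\frac1{\nu_n}\int\chi_A\,q_B\,m_n,\qquad F_n(B,A)=\frac1{\nu_n}\int\chi_B\,q_A\,m_n .
\]
Taking $\varphi=q_A$ in \eqref{adj}, we obtain the exact identity
\begin{equation}\label{flux}
F_n(A,B)-F_n(B,A)=\epsilon_n\int(1-m_n)q_A .
\end{equation}

\begin{lemma}\label{harn}
If $2\nu_n\le\rho$, then $\chi_B+\nu_n|Dq_B|\le Cq_B$.
\end{lemma}

\begin{proof}
Fix $x_0$. There is a closed ball of radius $\nu_n$ that contains $x_0$ and on which $\chi_B\ge\chi_B(x_0)$. Indeed, if $\dist(x_0,B)\le\nu_n$, we center it at $x_0$. Otherwise, we move the center by $\nu_n$ toward a nearest point of $B$.

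Rescale this ball to $\{|y|\le1\}$. The equation for $q_B$ becomes
\[
-\Delta q+\beta\cdot Dq+(\chi_A+\chi_B)q=\chi_B,
\]
where $|\beta|\le C$ by \eqref{est}. For a small constant $\eta>0$, the function $\eta\chi_B(x_0)(1-|y|^2)$ is a subsolution in the unit ball, and so it lies below $q$. The weak Harnack inequality \cite[Theorem 8.18]{GT} then gives $\chi_B(x_0)\le Cq_B(x_0)$.

Writing $\chi_B=(\chi_B/q)q$, we now see that $q$ is a positive solution of a homogeneous equation with uniformly bounded coefficients. Harnack's inequality and the interior $W^{2,p}$ estimate \cite[Theorems 8.20 and 9.11]{GT} yield $|D_yq|\le Cq$.
\end{proof}

\begin{lemma}\label{rate}
There is a constant $C$, independent of $\rho$, such that, along a subsequence,
\[
\Big|\lim_{n\to\infty}\nu_n\log F_n(A,B)+Q_u(A,B)\Big|\le C\rho
\]
and $q_B\to0$ pointwise in $\{u^B-u>C\rho\}$.
\end{lemma}

\begin{proof}
Let $z_n=u_n-2\nu_n\log q_B$. By Lemma \ref{harn}, the functions $z_n$ are equi-Lipschitz, and a subsequence converges uniformly to a function $z\ge u$ with $z=u$ on $B$. From \eqref{q}, we compute
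\[
\epsilon_nu_n-\nu_n\Delta z_n+H(x,Dz_n)=g(m_n)+c_n+2\chi_A-2\chi_B\Big(\frac1{q_B}-1\Big).
\]
We pass to the limit in two ways. Using $q_B\le1$, the convexity of $H$, and the $L^1$ convergence of $g(m_n)$, we get
\begin{equation}\label{zsub}
H(x,Dz)\le g(\bar m)+\Hh\quad\text{a.e. in }\Tt^d\setminus A_{2\rho}.
\end{equation}
Using only $g\ge0$, we get, in the viscosity sense,
\begin{equation}\label{zsup}
H(x,Dz)\ge\Hh+2\chi_A\quad\text{in }\Tt^d\setminus B_{2\rho}.
\end{equation}

On $B_{2\rho}$, we have $z\ge u\ge u^B-C\rho$. Hence, \eqref{zsup} and Lemma \ref{comp}, with $E=B_{2\rho}$ and $\xi=2\chi_A$, give
\begin{equation}\label{zlow}
z\ge u^B-C\rho\quad\text{in }\Tt^d .
\end{equation}
Since $q_B=e^{-(z_n-u_n)/(2\nu_n)}$, the second assertion follows.

Let $t=\min_{A_{2\rho}}(z-u)\ge0$. By \eqref{zlow}, $t\ge2Q_u(A,B)-C\rho$. For the opposite bound, consider $v=\min\{z,u+t\}$. It equals $u+t$ on $A_{2\rho}$, so $v\in\Ss$ by \eqref{zsub}. It equals $u$ on $B$, so $v\le u^B$ by \eqref{largest}. Evaluating on $A$, we obtain $t\le2Q_u(A,B)$.

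Finally, $q_Bm_n=e^{-(z_n-w_n)/(2\nu_n)}$, and $A_{2\rho}$ is the closure of $\{\chi_A>0\}$. By Laplace's principle,
\[
-2\nu_n\log F_n(A,B)\to\min_{A_{2\rho}}(z-w).
\]
Because $w$ is Lipschitz and equals $u$ on $A$, this limit differs from $t$ by at most $C\rho$.
\end{proof}

\begin{proposition}\label{bal}
The limit $u$ is $\kappa$-balanced.
\end{proposition}

\begin{proof}
We apply Lemma \ref{comp} with $z=u$, $v=u^K$, $E=K_\rho$, and $\xi=0$, and let $\rho\to0$. This gives $u\ge u^K$. By \eqref{largest}, $u=u^K$.

Let $(A,B)$ be a cut. By \eqref{flux}, the two fluxes differ by at most $\epsilon_n$. Hence,
\[
\frac12\le\frac{\max\{F_n(A,B),\epsilon_n\}}{\max\{F_n(B,A),\epsilon_n\}}\le2.
\]
We take $\nu_n\log$ of these inequalities, apply Lemma \ref{rate} to $(A,B)$ and to $(B,A)$, and let $\rho\to0$. The result is \eqref{B1}.

Suppose now that $Q_u(A,B)>\kappa$. Then, $\epsilon_n>0$ for large $n$ and, for small $\rho$, Lemma \ref{rate} gives $F_n(A,B)=o(\epsilon_n)$. By \eqref{flux}, $F_n(B,A)\to0$ and
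\[
\int q_A\le\int m_nq_A+o(1)\le\int_{\Tt^d\setminus B}m_n+\frac{\nu_n}\Lambda F_n(B,A)+o(1)=\int_A\bar m+o(1).
\]
Since $q_A\to1$ in $\{u^B-u>C\rho\}$, the measure of this set is at most $\int_A\bar m$. Letting $\rho\to0$ and using $u=\min\{u^A,u^B\}$, we obtain \eqref{B2}.
\end{proof}

\subsection{Selection}

\begin{proposition}\label{uniq}
Any two $\kappa$-balanced functions differ by a constant.
\end{proposition}

\begin{proof}
Let $u$ and $v$ be $\kappa$-balanced. Because $u=u^K$ and $v=v^K$, it suffices to show that $v-u$ is constant on $K$. Suppose that it is not. By Assumption \ref{A2}, the compact set $(v-u)(K)$ has a gap. After adding a constant to $v$, we find $\gamma>0$ and a cut $(A,B)$ such that $v\le u$ on $A$ and $v\ge u+\gamma$ on $B$. Then,
\begin{equation}\label{shift}
v^A\le u^A,\qquad v^B\ge u^B+\gamma,
\end{equation}
and, therefore,
\begin{equation}\label{strict}
Q_u(A,B)<Q_v(A,B),\qquad Q_v(B,A)<Q_u(B,A).
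\end{equation}
Writing $\wedge$ for the minimum, we get from \eqref{B1}
\[
Q_u(A,B)\wedge\kappa\le Q_v(A,B)\wedge\kappa=Q_v(B,A)\wedge\kappa\le Q_u(B,A)\wedge\kappa=Q_u(A,B)\wedge\kappa .
\]
Thus, equality holds throughout. If $\kappa=\infty$, this contradicts \eqref{strict}.

If $\kappa<\infty$, it forces $Q_v(A,B)>\kappa$ and $Q_u(B,A)>\kappa$. Let $f=u^A-u^B$. By \eqref{shift}, $\{f<\gamma\}\subset\{v^A<v^B\}$. Hence, \eqref{B2}, applied to $v$ and to $u$, gives
\[
|\{f<\gamma\}|\le\int_A\bar m<1,\qquad|\{f>0\}|\le\int_B\bar m<1 .
\]
The strict inequalities hold because $A$ and $B$ are relatively open in $K$ and so have positive mass. These two proper open sets cover the connected space $\Tt^d$, so they overlap. Their measures therefore add up to more than $1$, which contradicts $\int_A\bar m+\int_B\bar m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\kappa\in[0,\infty]$, and take any sequence $(\epsilon_n,\nu_n)\to(0,0)$ with $\nu_n\log(1/\epsilon_n)\to\kappa$. Such sequences exist. By Propositions \ref{stab}, \ref{bal}, and \ref{uniq}, $u_\kappa$ exists, is unique, and is the uniform limit of $u^{\epsilon_n,\nu_n}$.

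If $\kappa_n\to\kappa$, we can therefore choose $(\epsilon_n,\nu_n)\to(0,0)$ such that $\nu_n\log(1/\epsilon_n)\to\kappa$ and $\|u^{\epsilon_n,\nu_n}-u_{\kappa_n}\|_\infty\to0$. Hence, $u_{\kappa_n}\to u_\kappa$. Since $[0,\infty]$ is compact, \eqref{main} follows.

It remains to identify $u_0$. The functional $v\mapsto\int(\bar m-1)v$ is invariant under addition of constants, so it has a minimizer on $\Ss$ by compactness. We show that every minimizer $u$ is $0$-balanced. Since $u^K\ge u$, with equality on $K$, minimality gives $u=u^K$. Condition \eqref{B1} is trivial for $\kappa=0$. If $0<t<2Q_u(A,B)$, then $v=\min\{u+t,u^B\}\in\Ss$ equals $u+t$ on $A$ and $u$ on $B$. Thus,
\[
0\le\int(\bar m-1)(v-u)\le t\int_A\bar m-t\,|\{u^B\ge u+t\}|.
\]
Dividing by $t$ and letting $t\to0$, we obtain \eqref{B2}.
\end{proof}

\section{Verification of the assumptions}\label{VER}

Here, we prove Theorem \ref{T3}.

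\begin{proof}[Proof of Theorem \ref{T3}(a)]
By \eqref{Hst}, \eqref{mst}, and \eqref{est}, the map $V\mapsto(\bar m,\Hh)$ is continuous from $C^\infty$ to $L^1\times\Rr$. Consider the countably many pairs $Z\subset U$, where $Z$ is a finite union of closed rational balls and $U$ is a finite union of open rational balls. Let $N_{Z,U}$ be the set of $V$ for which $\bar m=0$ a.e. in $U$ and no smooth $\varphi$ satisfies $H(x,D\varphi)<\Hh$ on $Z$. These sets are closed, and every $V$ that violates Assumption \ref{A1} belongs to one of them.

Let $V\in N_{Z,U}$, let $u\in\Ss$, and take $0\le\zeta\in C_c^\infty(U)$ with $\zeta=1$ near $Z$. For $t>0$, the same triple $(u,\bar m,\Hh)$ solves Problem \ref{P2} with the potential $V-t\zeta$. For this potential, $H(x,Du)\le\Hh-t$ a.e. near $Z$. Mollifying $u$, we see that $V-t\zeta\notin N_{Z,U}$. Hence, each $N_{Z,U}$ is nowhere dense.

If $b=0$, a solution of Problem \ref{P2} is $u=0$, $\bar m=g^{-1}((V-\Hh)^+)$, with $\Hh$ fixed by $\int\bar m=1$. Thus, $V\le\Hh$ outside $K$, and equality at a point outside $K$ makes that point a local maximum. If there is no such point, $\varphi=0$ satisfies Assumption \ref{A1}.
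\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $v,v'\in\Ss$, $h=v-v'$, and $j=\bar m(Dv+b)$. We show that $h(K)$ is a null set. Let $R=V-\frac12|b|^2-\Hh$, so that $H(x,p)-\Hh=\frac12|p+b|^2+R$.

\emph{Step 1: $h(\{R\ge0\})$ is null.} We have $Dh=0$ a.e. in $\{\bar m>0\}$, by \eqref{grad}. In $\{\bar m=0\}$, both $|Dv+b|^2$ and $|Dv'+b|^2$ are at most $-2R$. Thus, the local Lipschitz constant of $h$ is at most $\sqrt{8R^-}$ at every point. In particular, $h$ takes countably many values on $\{R>0\}$.

Following the proof of Sard's theorem, we show by induction on $k$ that $h(M\cap\{R=0\})$ is null for each smooth submanifold $M$ of dimension $k$. This is clear for $k=0$. The zeros of $R|_M$ of finite order lie on countably many hypersurfaces of $M$, to which the induction hypothesis applies. At the zeros $x_0$ of infinite order, $|h(x)-h(x_0)|\le C|x-x_0|^{k+1}$ for $x\in M$, locally uniformly. A covering by cubes shows that their image is null.

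If $j=0$, then $R=g(\bar m)$ a.e. in $\{\bar m>0\}$. Hence, $K\subset\{R\ge0\}$, and we are done. If $b=D\beta$, then $\int\bar m|Dv+b|^2=\int j\cdot D(v+\beta)=0$, so $j=0$. It remains to treat $d\le2$.

\emph{Step 2: $Dh=0$ a.e. in $K$.} Let $\bar v=(v+v')/2\in\Ss$. If the claim fails, then \eqref{grad} and the strict convexity of $H$ provide $x_0\in K$ at which $\bar v$ is differentiable and $H(x_0,D\bar v(x_0))<\Hh$. Set
\[
\varphi(x)=\bar v(x_0)+D\bar v(x_0)\cdot(x-x_0)+\eta|x-x_0|.
\]
Choosing first $\eta$ and then $r$ small, we have $H(x,D\varphi)<\Hh$ for $0<|x-x_0|<r$ and $\bar v-\varphi\le-\eta r/2$ for $|x-x_0|=r$. Let $\phi=(\bar v-\varphi+\eta r/4)^+$ in this ball and $\phi=0$ outside. Then, $\phi$ is Lipschitz and positive near $x_0$. By convexity,
\[
0=\int j\cdot D\phi\ge\int_{\{\phi>0\}}\bar m\,\big(H(x,D\bar v)-H(x,D\varphi)\big).
\]
The right-hand side is positive, because $x_0\in K$ and $H(x,D\bar v)\ge\Hh$ a.e. in $\{\bar m>0\}$. This is a contradiction.

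\emph{Step 3: conclusion.} By Step 2, the coarea formula, and $d\le2$, the set $K\cap\{h=s\}$ has zero length for a.e. $s$. Fix such an $s$ and a point $x_0$ in this set. In view of Step 1, it suffices to prove that $R(x_0)\ge0$.

For a.e. small $r$, the sphere $\{|x-x_0|=r\}$ does not meet $K\cap\{h=s\}$. Hence, there are $\eta>0$ and a smooth cutoff $\zeta\ge0$, supported in $\{|x-x_0|<r\}$ and equal to $1$ near $x_0$, such that $|h-s|>\eta$ on $K\cap\operatorname{supp}D\zeta$. The function $\phi=\zeta\,(\eta-|h-s|)^+$ satisfies $\int\phi\,\bar m>0$ and $D\phi=0$ a.e. in $\{\bar m>0\}$. Testing $\div j=0$ with $\phi\,(v+b(x_0)\cdot(x-x_0))$, we get
\[
\int\phi\,\bar m\,|Dv+b|^2=\int\phi\,\bar m\,(Dv+b)\cdot(b-b(x_0))\le Cr\int\phi\,\bar m .
\]
Since $|Dv+b|^2\ge-2R$ a.e. in $\{\bar m>0\}$, letting $r\to0$ gives $R(x_0)\ge0$.
\end{proof}

\section{Examples}\label{EXA}

When $b=0$, the potential $S$ is the distance for the degenerate Agmon metric $\sqrt{2(\Hh-V)^+}\,|dx|$. By symmetry, $\min_{y\in K}S(\cdot,y)$ is $\infty$-balanced. Thus, under the assumptions of Theorem \ref{T2}, viscosity selects the Agmon distance to $K$, as semiclassical analysis suggests. In the two examples below, $d=1$ and $g(m)=m$.

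\subsection{An explicit example}

We perturb an example from \cite[Section 2.2]{GMT}. Let $b=0$ and
\[
V(x)=\pi\cos(4\pi x)+\zeta(x)-\zeta(x-\tfrac12).
\]
Here, $\zeta\ge0$ is smooth and supported in $(-\frac18,\frac18)$, where $\zeta<\pi\cos(4\pi x)$, and $\tau=\int\zeta\in(0,\frac14)$. Then, $\Hh=0$, $\bar m=V^+$, and both assumptions hold. The support consists of $A=[-\frac18,\frac18]$ and $B=[\frac38,\frac58]$, with masses $\frac12+\tau$ and $\frac12-\tau$.

For $|s|<\frac18$, let $v_s$ be the even periodic function with zero mean such that
\[
v_s'=\sqrt{2V^-}\ \text{ in }(0,\tfrac14+s),\qquad v_s'=-\sqrt{2V^-}\ \text{ in }(\tfrac14+s,\tfrac12),
\]
and let $\vartheta(s)=\int_{1/4+s}^{3/8}\sqrt{2V^-}$, a decreasing function. Then, $v_s=v_s^K$ and
\[
Q_{v_s}(A,B)=\vartheta(-s),\qquad Q_{v_s}(B,A)=\vartheta(s).
\]
The sets $\{v_s^A<v_s^B\}$ and $\{v_s^B<v_s^A\}$ have measures $\frac12+2s$ and $\frac12-2s$. Substituting in \eqref{B1} and \eqref{B2}, we find that $u_\kappa=v_{s(\kappa)}$, where
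\[
s(\kappa)=\begin{cases}
\tau/2&\text{if }\kappa\le\vartheta(\tau/2),\\
\vartheta^{-1}(\kappa)&\text{if }\vartheta(\tau/2)\le\kappa\le\vartheta(0),\\
0&\text{if }\kappa\ge\vartheta(0).
\end{cases}
\]
In particular, $u_0\ne u_\infty$, and the limits $\epsilon\to0$ and $\nu\to0$ do not commute.

\subsection{Failure of convergence}

Finally, we place an empty well exactly at the critical level. As in \cite{LTY}, its profile oscillates across scales.

\begin{proposition}
There exist $b\in C^\infty(\Tt)$ and $V\in C^{1,1}(\Tt)$ such that Assumption \ref{A2} holds and $u^{0,\nu}$ does not converge as $\nu\to0$.
\end{proposition}

\begin{proof}
Let $J=[\frac25,\frac35]$, $I=[\frac14,\frac34]$, and $I_0=[-\frac18,\frac18]$. Choose a smooth $\psi_0\ge0$ that is positive exactly in the interior of $J$ and satisfies $\int\psi_0^2=1$ and $\psi_0''\ge-C\psi_0$. Let $\Gamma>0$ be fixed below, and let $M=(\Gamma+2)^2$. Let $\Omega:\Rr\to[1,M]$ be a smooth function with bounded derivatives that takes each of the values $1$ and $M$ on arbitrarily long subintervals of $(-\infty,0)$. Choose $W\ge0$, smooth away from $0$, with zero set $J\cup\{0\}$ and
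\[
W(x)=x^2\,\Omega(\log|x|)\quad\text{in }I_0.
\]
Let $b=\beta'$, where $\beta\in C^\infty(\Tt)$, $b'=-\Gamma$ in $I$, and $b'=0$ in $I_0$. Set $V=\psi_0^2-W+\frac12b^2\in C^{1,1}$. Then, $(-\beta,\psi_0^2,0)$ solves Problem \ref{P2}. Hence, $K=J$, and Assumption \ref{A2} follows from \eqref{grad}.

Let $(u,m,c)$ solve Problem \ref{P1} with $\epsilon=0$. Then, $m$ is a multiple of $e^{-(u+\beta)/\nu}$, and $\psi=\sqrt m$ solves
\[
-2\nu^2\psi''+Y\psi=0,\qquad Y=\psi^2-\psi_0^2+W+c-\nu b'.
\]
Accordingly, the form $\mathcal E(\phi)=\int(2\nu^2\phi'^2+Y\phi^2)$ satisfies
\begin{equation}\label{gs}
\mathcal E(\zeta\psi)=2\nu^2\int\zeta'^2\psi^2\ge0\qquad\text{for all }\zeta\in C^1(\Tt).
\end{equation}
At a maximum point of $\psi_0/\psi$, we have $\psi_0\ge\psi$ and $\psi''/\psi\ge\psi_0''/\psi_0\ge-C$. Therefore,
\begin{equation}\label{clow}
c\ge-\Gamma\nu-C\nu^2 .
\end{equation}

Suppose that $u^{0,\nu}$ converges. Then, $-\nu\log m$ converges uniformly to a function $z$ with $\min z=0$. By Proposition \ref{stab}, $\frac12|z'|^2\ge W-\psi_0^2$ in the viscosity sense, so the zeros of $z$ lie in $J\cup\{0\}$. We compute $z(0)$ along two sequences.

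First, take $\nu\to0$ such that $\nu^{-1}W(\sqrt\nu y)\to y^2$ locally uniformly. We claim that $\int_{\Tt\setminus I}m\ge\nu^2$ eventually. If this inequality fails, then
\begin{align*}
0=\mathcal E(\psi)&\ge\int(\psi^2-\psi_0^2)\psi^2+c+\Gamma\nu-O(\nu^3),\\
0\le\mathcal E(\psi_0)&=\int(\psi^2-\psi_0^2)\psi_0^2+c+\Gamma\nu+2\nu^2\int\psi_0'^2 .
\end{align*}
For small $\nu$, subtraction gives $\|\psi^2-\psi_0^2\|_2\le2\nu\|\psi_0'\|_2$. The first line then gives $c\le(C_1-\Gamma)\nu$, where $C_1$ depends only on $\psi_0$. We fix $\Gamma=C_1+3$. The lowest eigenvalue of $-2\partial_y^2+y^2$ is $\sqrt2$, so there is $\phi_0\in C_c^\infty(\Rr)$ with $\int_\Rr\phi_0^2=1$ and $\int_\Rr(2\phi_0'^2+y^2\phi_0^2)<2$. For $\phi=\nu^{-1/4}\phi_0(x/\sqrt\nu)$ and small $\nu$, we obtain
\[
0\le\mathcal E(\phi)\le2\nu+C\nu^{3/2}-3\nu<0.
\]
This proves the claim. Hence, $z$ has a zero in the closure of $\Tt\setminus I$; that is, $z(0)=0$.

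Second, take $\nu\to0$ such that $\nu^{-1}W(\sqrt\nu y)\to My^2$ locally uniformly. Since $W\ge x^2$ in $I_0$, the first Dirichlet eigenvalue of $-2\nu^2\partial_x^2+W$ in $I_0$ is $(\sqrt{2M}+o(1))\nu$. Let $\zeta$ be a cutoff supported in $I_0$ and equal to $1$ near $0$. By \eqref{clow} and \eqref{gs}, for small $\nu$,
\[
\nu\int\zeta^2m\le\mathcal E(\zeta\psi)=2\nu^2\int\zeta'^2m .
\]
The right-hand side is exponentially small in $1/\nu$, because $z>0$ on the support of $\zeta'$. Thus, $z(0)>0$, which is a contradiction.
\end{proof}

\end{document}
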